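\documentclass[amsmath,amssymb,prl]{revtex4}

\begin{document}
\def\av#1{\langle#1\rangle}
\def\E{\mathbb{E}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\Var{\mathrm{Var}}

\title{Optimal attack on scale-free networks with a given amount of knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far a small amount of knowledge can lower the percolation threshold of a random scale-free network with degree exponent $\gamma$. Knowledge is measured by the mutual information $b$ per node between the network and the set of removed nodes, and the threshold $p_c(b)$ is minimized over all attacks. For $2<\gamma<3$ we obtain $p_c(b)$ exactly on an interval $0<b<b_0$. In particular $1-p_c\sim b^{(3-\gamma)/2}$, whereas the standard attack, which removes nodes of degree $k$ at rate $k^\alpha$, only reaches $1-p_c=O(b)$. The optimal gain over random removal is of order $1/\ln(1/b)$ for $\gamma=3$, $b^{(\gamma-3)/(\gamma-1)}$ for $3<\gamma<4$, and $b^{1/3}$ for $\gamma>4$. All exponents and amplitudes are proved by matching upper and lower bounds.
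\end{abstract}

\maketitle

Many technological, social and biological networks have a degree distribution with a power-law tail,
\begin{equation}
P(k)\simeq c\,k^{-\gamma},\qquad \gamma>2 ,
\end{equation}
where $\simeq$ means that the ratio tends to one. For $\gamma\le3$ such a network withstands the random removal of any fraction $p<1$ of its nodes, but it falls apart when its hubs are removed \cite{AJB,Cohen,Callaway}.

A real attacker has only partial knowledge. Gallos {\it et al.}\ \cite{Gallos} modeled this by removing nodes at a rate proportional to $k^\alpha$. They computed the critical fraction $p_c$ and concluded that little knowledge lowers it strongly. Janson \cite{Janson} proved the threshold criterion for general degree-dependent removal. Other models of partial knowledge use random acquaintances \cite{acq}, noisy degrees or links \cite{Shang,Melchionna}, or small samples of nodes \cite{Liu}. Each of these works treats a chosen family of strategies. Optimization over all strategies has been studied for an attacker who knows the entire network \cite{JT,MM,BDSZ}.

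In this Letter we find the lowest threshold that {\it any} attack can reach with a given small amount of knowledge. This also gives the defender a guarantee, which holds whether the leaked information concerns degrees, links, centralities or anything else.

The network $G$ is the configuration model. Its $N$ labeled nodes have independent degrees $k\ge1$ drawn from $P(k)$. The $L$ stubs (half-links) are paired uniformly, with one left over if $L$ is odd. Random removal has threshold $1-s_c$, where $s_c=\av{k}/\av{k(k-1)}$. We assume $s_c<1$, and $s_c=0$ for $\gamma\le3$.

An attack is any random rule that selects the set $S$ of surviving nodes. We say that it uses knowledge $b$ if the mutual information, in natural units, satisfies
\begin{equation}
I(G;S)\le bN+o(N).
\end{equation}
If the attacker sees only some data $X$ about the network, then $I(G;S)\le I(G;X)$, which is at most the entropy of $X$ \cite{CT}. The attack {\it retains} a fraction $x$ if, with probability tending to one, $|S|\ge xN-o(N)$ and all surviving clusters have size $o(N)$. We define $1-p_c(b)$ as the supremum of the fractions that can be retained with knowledge $b$. The limit $N\to\infty$ is always taken first.

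Let $h=h(a_1,\dots,a_k)$ be the probability that at least two of $k$ independent events, of probabilities $a_1,\dots,a_k$, occur. We write $h_k(a)$ when all $a_i$ equal $a$. For $0<s<1$ and a distribution $\nu$ on $[0,1]$, put
\begin{equation}
\label{bethe}
\B_s(\nu)=-\sum_kP(k)\,\E\ln[1-s\,h(a_1,\dots,a_k)]+\frac{\av k}{2}\,\E\ln(1-a_1a_2),
\end{equation}
where the $a_i$ are drawn independently from $\nu$. Let $d(x\|s)=x\ln\frac xs+(1-x)\ln\frac{1-x}{1-s}$. Our result has three regimes.

\noindent
(i) $2<\gamma<3$: There is an $s_0>0$ such that $\B_s$ has a unique maximizer $\nu_s$ for every $0<s<s_0$. The optimal threshold is given exactly by $p_c(b_s)=1-x_s$, where
\begin{equation}
\label{exact}
x_s=\sum_kP(k)\,\E_{\nu_s}\frac{s(1-h)}{1-sh},\qquad b_s=\B_s(\nu_s)-d(x_s\|s).
\end{equation}
The values $b_s$ cover an interval $0<b<b_0$. As $b\to0$,
\begin{equation}
\label{low}
1-p_c(b)\simeq\frac{\av k}{c\,\Gamma(3-\gamma)}\left[\frac{2(\gamma-1)\,b}{(3-\gamma)\av k}\right]^{(3-\gamma)/2}.
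\end{equation}

\noindent
(ii) $\gamma=3$: As $b\to0$,
\begin{equation}
\label{three}
1-p_c(b)\simeq\frac{2\av k}{c\ln(1/b)}.
\end{equation}

\noindent
(iii) $\gamma>3$: Let $\beta=\min(\gamma-1,3)$. As $b\to0$,
\begin{equation}
\label{high}
1-s_c-p_c(b)\simeq\frac{\beta\Lambda}{\av{k(k-1)}}\left[\frac{2b}{(\beta-2)\Lambda}\right]^{(\beta-2)/\beta}.
\end{equation}
Here $\Lambda=s_c\av{k(k-1)(k-2)}/3$ for $\gamma>4$ and $\Lambda=(c\,s_c/9)\ln(1/b)$ for $\gamma=4$. For $3<\gamma<4$,
\begin{equation}
\label{Lambda}
\Lambda=c\int_0^\infty\left\{\frac{s_cu^2}{2}+\ln\left[1-s_c+s_c(1+u)e^{-u}\right]\right\}\frac{du}{u^\gamma}.
\end{equation}

The proof has three parts. First we relate knowledge to the probability that random removal leaves a forest. Then we bound this probability from above and from below. Finally we show that the bounds match. Induced forests \cite{Zhou,GS,BDSZ} and rare damage configurations \cite{Bianconi} have been studied with the nonrigorous cavity method, and Eq.~(\ref{bethe}) is a replica-symmetric functional of that kind. We make no cavity assumption. Rigorous large-deviation results such as Ref.~\cite{BBDW} average over the network, whereas we need the probability for one typical network. Below, $C$ and $\epsilon$ denote positive constants that may change from line to line.

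Keep each node independently with probability $s$, and call this product measure $P_s$. Let $Z$ be the probability, for fixed $G$, that the kept nodes span no cycle. Loops and double links count as cycles. Let $\mu$ be $P_s$ conditioned on this event. We write $\mu[\cdot]$ for probabilities and averages over one or several independent samples (replicas) from $\mu$, and $\E$ for all other averages.

Deleting a node creates no cycle. Under $\mu$ a node is therefore kept with probability at most $s$, whatever the states of the others. It follows that $\mu$ is stochastically dominated by $P_s$. It also follows that adding a link, or a node with all its links, multiplies $Z$ by a factor in $[1-s,1]$.

By Azuma's inequality, $\ln Z$ thus fluctuates by $o(N)$ at fixed degrees. Adding a stub changes at most two links of a suitably coupled uniform pairing. Since $\av k<\infty$, two independent degree sequences differ on average by $o(N)$ stubs after relabeling. Hence $\ln Z=\E\ln Z+o(N)$ in probability. We denote by $R_-(s)$ and $R_+(s)$ the lower and upper limits of $-N^{-1}\E\ln Z$.

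We first show that every attack retaining a fraction $x$ needs knowledge
\begin{equation}
\label{converse}
b\ge R_-(s)-d(x\|s)\qquad\text{for all }0<s<1.
\end{equation}
A fragmented set is almost a forest, by an argument of Janson and Thomason \cite{JT} that we apply after discarding the hubs. Fix $\eta>0$ and choose $K$ with $\sum_{k>K}P(k)<\eta$. Consider sets of $j\le\delta N$ nodes of degree at most $K$, with $\delta$ small. The expected number of them spanning at least $(1+\eta)j$ links is at most
\begin{equation}
(eN/j)^j\,2^{Kj}\,(2Kj/N)^{(1+\eta)j}=[C(j/N)^\eta]^j ,
\end{equation}
and the sum over $j$ tends to zero. A cluster of such nodes with $1/\eta\le j\le\delta N$ therefore has at most $2\eta j$ independent cycles. The number of cycles shorter than $1/\eta$ on these nodes has bounded mean. So, with high probability, every set whose clusters are smaller than $\delta N$ becomes a forest after at most $4\eta N$ deletions.

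Call $G$ typical if it has this property and $\ln Z\le-N(R_--\eta)$. A set of $xN$ nodes has $P_s$-weight $e^{-Nd(x\|s)+o(N)}/\binom N{xN}$, and the weights of all forests add up to $Z$. In a typical $G$, the fragmented sets thus form at most a fraction
\begin{equation}
\label{fraction}
e^{-N[R_-(s)-d(x\|s)-\eta']}
\end{equation}
of the sets of a given size $xN-o(N)$, where $\eta'\to0$ as $\eta\to0$. We may assume that $S$ has such a fixed size, since discarding random survivors adds no information. The event that $G$ is typical and $S$ is fragmented has probability $1-o(1)$. If $S$ were independent of $G$, its probability would be at most (\ref{fraction}), because the law of $G$ is invariant under relabeling. An event with probabilities $P_1$ and $P_0$ in these two situations forces $I(G;S)\ge P_1\ln(1/P_0)-\ln2$, by the data-processing inequality. This proves Eq.~(\ref{converse}).

The attack that meets this bound draws $S$ from $\mu$. It then deletes at most $\sqrt N$ further nodes to cut the forest into pieces of size at most $\sqrt N$ \cite{JT}, which adds only $O(\sqrt N\ln N)$ to the information. For every $x$,
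\begin{equation}
\label{info}
I(G;S)\le\E\,\mu\!\left[\ln\frac{\mu(S)}{P_x(S)}\right]=-\E\ln Z+\E\,\mu\!\left[\ln\frac{P_s(S)}{P_x(S)}\right].
\end{equation}
Taking $x=s$ shows that knowledge $R_+(s)$ suffices. Chernoff's bound gives $\mu[\,|S|\le(s-t)N\,]\le e^{-Nt^2/2s}/Z$. Together with Eq.~(\ref{converse}) at $x=s$, this yields
\begin{equation}
\label{sandwich}
1-p_c(b)\ge s-\sqrt{2sR_+(s)}\quad\text{if }b\ge R_+(s),\qquad
1-p_c(b)\le s\quad\text{if }b<R_-(s).
\end{equation}

More can be said if $R_-=R_+=R$ near $s$, and $R$ is differentiable with $R'(s)>0$. Up to a known term, $\ln Z$ is the cumulant generating function of $|S|$ in the variable $\ln[s/(1-s)]$. Hence $|S|/N$ concentrates at $x_s=s-s(1-s)R'(s)<s$. By Eq.~(\ref{info}) with $x=x_s$, the attack uses knowledge $R(s)-d(x_s\|s)$. By Eq.~(\ref{converse}), any fraction in $(x_s,s)$, and hence any larger fraction, needs strictly more. Thus
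\begin{equation}
\label{param}
p_c\big(R(s)-d(x_s\|s)\big)=1-x_s,\qquad x_s=s-s(1-s)R'(s).
\end{equation}

We turn to the rates $R_\pm$. The lower bound is
\begin{equation}
\label{interp}
R_-(s)\ge\B_s(\nu)\qquad\text{for every }\nu .
\end{equation}
We prove it by interpolation \cite{FLT}, in the random-walk form of Refs.~\cite{Salez,LO}. Let $q_n$ be the moments of $\nu$ and $J=-\E\ln(1-a_1a_2)=\sum_nq_n^2/n$, which we may assume finite. Fix the degrees and add an extra node $o$ that is never removed. Pair $2\ell$ random stubs into links. Turn $j$ other random stubs into probes, each with a fixed value $a$ drawn from $\nu$. A probe is linked to $o$ with probability $a$, and this choice is averaged inside $Z$ along with $S$. Let $f(\ell,j)$ be the mean of $\ln Z$ for this system, and let $r=L-2\ell-j$.

Let $O_n$ be the fraction of the $r$ unused stubs whose node is connected to $o$ in each of $n$ replicas. A new probe closes a cycle exactly when it is linked to $o$ and its node is already connected to $o$. A new link closes a cycle at least when both of its ends are connected to $o$. Expanding the logarithms, we get
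\begin{align}
f(\ell,j+1)-f(\ell,j)&=-\sum_{n\ge1}\frac{q_n\,\E\mu[O_n]}{n},\\
f(\ell+1,j)-f(\ell,j)&\le-\sum_{n\ge1}\frac{\E\mu[O_n^2]}{n}+O(1/r).
\end{align}
Since $O_n^2\ge2q_nO_n-q_n^2$,
\begin{equation}
f(\ell,j+1)\ge\tfrac12[f(\ell,j)+f(\ell+1,j)]-\tfrac12J-O(1/r).
\end{equation}
Iterate this from $\ell=0$, $j=L-\lceil L^{2/3}\rceil$ down to $j=0$. The number $r$ performs a simple random walk, which we stop if it leaves $[L^{2/3}/2,2L^{2/3}]$. This has probability $o(1)$, and $|f|=O(N)$. As the increments of $f$ are bounded, we obtain $f(0,L)\ge f(\lfloor L/2\rfloor,0)-JL/2-o(L)$. When all stubs are probes, $Z$ is a product over the nodes of factors $1-sh(a_1,\dots,a_k)$. Averaging over the degrees gives Eq.~(\ref{interp}).

For the upper bound we must control which nodes lie in the same tree, and this is not a local property. Let $G_{N,r}$ be the network in which only $\lfloor(L-r)/2\rfloor$ random links are formed (none if $L<r$). Choose $r$ of its unpaired stubs in random order, $e_1,\dots,e_r$, and call them free. Write $e\sim e'$ if two stubs belong to the same surviving tree. We claim that
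\begin{equation}
\label{unique}
\lim_{r\to\infty}\limsup_{N\to\infty}\E\mu[\text{two different trees each carry at least two free stubs}]=0 .
\end{equation}
Let $u_j(r)$ be the upper limit in $N$ of the $\E\mu$-probability that $e_1\sim e_2,\dots,e_{2j-1}\sim e_{2j}$, in $j$ different trees. We bound $u_3$ by counting branch points, as Burton and Keane did for lattice percolation \cite{BK}, and then deduce a bound on $u_2$.

Fix $k_0\ge3$ with $P(k_0)>0$. The free stubs lie on distinct nodes with high probability. By domination, at least $k_0$ of these nodes are removed, except with probability $Ce^{-\epsilon r}$. On this event and the event defining $u_3$, the stubs $e_7,\dots,e_{k_0+3}$ lie on removed nodes with conditional probability at least $r^{-k_0}$. Attach a new node to these stubs and to $e_2,e_4,e_6$. Keeping it gives a forest whose $\mu$-weight is at least $s$ times the old one. In this forest the new node is the unique node common to the three paths joining $e_1,e_3,e_5$ in pairs.

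Up to $o(1)$ in total variation, the new network is $G_{N+1,r-k_0}$ conditioned on its last node having degree $k_0$. By symmetry, that node is the branch point with probability at most $1/[(N+1)P(k_0)]$. Letting $N\to\infty$ gives $u_3(r)\le Ce^{-\epsilon r}$.

On the event defining $u_2(r)$, join $e_2$ to $e_3$. The forest remains a forest, and its $\mu$-weight does not decrease. The result is $G_{N,r-2}$ with a uniformly chosen link, and this link lies on the path from $e_1$ to $e_4$. Thus $u_2(r)\le\limsup\E\mu[\phi]$, where $\phi$ is the fraction of all links that lie on this path ($\phi=0$ if there is no path).

Now $\E\mu[\phi^2]$ is, up to $o(1)$, the probability that two distinct random links both lie on the path. Cutting them gives $G_{N,r+2}$ and multiplies the $\mu$-weight by at least $(1-s)^2$. Six specified free stubs then form three pairs in three different trees, in one of 15 possible pairings. Hence $u_2(r)^2\le15(1-s)^{-2}u_3(r+2)$. So $r^4u_2(r)\to0$, which proves Eq.~(\ref{unique}).

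We now add the nodes one at a time, following Aizenman, Sims and Starr \cite{ASS}, with free stubs serving as cavities as in Ref.~\cite{CP}. Let $\Phi(N,r)=\E\ln Z(G_{N,r})$, so that $|\Phi(N,r+1)-\Phi(N,r)|\le C$. Adding a node of degree $k$, or a link, at random free stubs changes $\Phi$ by
\begin{equation}
U_k=\E\ln\big(1-s\,\mu[e_i\sim e_j\text{ for some }i<j\le k]\big),\qquad W=\E\ln\big(1-\mu[e_1\sim e_2]\big),
\end{equation}
respectively. In particular $W=\Phi(N,r-2)-\Phi(N,r)$.

Suppose that the last node of $G_{N+1,r}$ has degree $k$. With probability $1-o(1)$ all its stubs are paired to other nodes, and then $G_{N+1,r}$ is $G_{N,r+k}$ with a node added. Otherwise, deleting the node leaves a uniform pairing whose number of links differs from that of $G_{N,r+k}$ by at most $k$.

Let a bar denote the average over $M<r\le2M$. By telescoping,
\begin{equation}
\overline{\Phi(N,r+k)-\Phi(N,r)}=\frac kM[\Phi(N,2M)-\Phi(N,M)]+O(k^2/M)=-\frac k2\overline W+O(k^2/M).
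\end{equation}
Shifting $r$ by $k$ changes $\overline{U}_k$ by $O(k/M)$. All these errors are also $O(k)$, so dominated convergence gives
\begin{equation}
\label{incr}
\overline{\Phi(N+1,r)}-\overline{\Phi(N,r)}=\sum_{k\le M}P(k)\overline{U}_k-\frac{\av k}2\overline W+o(1),
\end{equation}
where the error vanishes when $N\to\infty$ and then $M\to\infty$.

Let $A$ be the set of free stubs that share a tree with another free stub. A new node can close a cycle only if it is attached to at least two elements of $A$. By Eq.~(\ref{unique}), the events $e_1\sim e_2$ and $e_1,e_2\in A$ agree up to vanishing probability. The logarithms are Lipschitz, because $\mu[e\in A]\le s$. For large $r$ we may also replace the distinct stubs $e_i$ by independent uniform free stubs $y_i$. Summing Eq.~(\ref{incr}) over $N$, we obtain
\begin{equation}
\label{cavity}
R_+(s)\le\sup\F,\qquad
\F=-\sum_kP(k)\,\E\ln\big(1-s\,\mu[\#\{i\le k:y_i\in A\}\ge2]\big)+\frac{\av k}2\E\ln\big(1-\mu[y_1,y_2\in A]\big).
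\end{equation}
The supremum is over all laws $\mu$ of a random subset $A$ of a finite set, with $\mu[y\in A]\le s$ for each $y$. The average $\E$ is now over the $y_i$ only.

For $\gamma>3$ we may further require that $A$ has density at most any fixed $a_0>0$, provided $s$ is close enough to $s_c$. Indeed, the neighborhoods of the free stubs converge to independent branching processes. By domination, $|A|$ is asymptotically dominated by a binomial variable with parameters $r$ and $\theta(s)$, the probability that such a process survives under $P_s$. Since $\theta(s)\to0$ as $s\to s_c$, replacing $A$ by the empty set when $|A|>a_0r$ costs only $o(1)$.

To compare the two bounds, take independent replicas $A_1,A_2,\dots$ of $A$. Let $\pi$ be the law, for uniform $y$, of the sequence of bits that record whether $y\in A_1$, $y\in A_2,\dots$. For a set $H$ of replicas, let $Q_H$ be the $\pi$-probability that all bits in $H$ equal one, and put $Q_n=Q_{\{1,\dots,n\}}$. Draw $k$ from $P(k)$ and then $k$ independent sequences from $\pi$. Let $V_n(\pi)$ be the probability that each of the first $n$ bits equals one in at least two of the sequences. Expanding the logarithms in Eq.~(\ref{cavity}) gives
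\begin{equation}
\label{series}
\F=\sum_{n\ge1}\frac1n\,\mu\!\left[s^nV_n(\pi)-\frac{\av k}2Q_n^2\right].
\end{equation}

Consider first $\gamma\le3$ and $s\to0$. Let $D(a)=\sum_kP(k)h_k(a)$, so that $V_n\le V_1=D(Q_1)$. With $s'=-\ln(1-s)\simeq s$, and with $\delta_a$ the point mass at a small $a$,
\begin{equation}
\label{crude}
\F\le\mu\!\left[s'D(Q_1)-\frac{\av k}2Q_1^2\right],\qquad
\B_s(\delta_a)\ge sD(a)-\frac{\av k}2a^2-O(a^4).
\end{equation}
The first bracket can be positive only for $Q_1=O(\sqrt s)$, so only small arguments of $D$ matter. We have $D'(a)=a\sum_kP(k)k(k-1)(1-a)^{k-2}$. For $\gamma<3$, replacing the sums for $D'$ and $D''$ by integrals gives, as $a\to0$,
\begin{equation}
\label{D}
D(a)\simeq\frac{c\,\Gamma(3-\gamma)}{\gamma-1}\,a^{\gamma-1},\qquad D''(a)\simeq(\gamma-2)\,c\,\Gamma(3-\gamma)\,a^{\gamma-3}.
\end{equation}
Both expressions in Eq.~(\ref{crude}) are then asymptotically largest at the same point $a_*$, and
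\begin{equation}
\label{astar}
a_*^{3-\gamma}=\frac{s\,c\,\Gamma(3-\gamma)}{\av k},\qquad
R_\pm(s)\simeq\B_s(\delta_{a_*})\simeq\frac{(3-\gamma)\av k}{2(\gamma-1)}\,a_*^2 .
\end{equation}

For $\gamma=3$ we have $D(a)\simeq\frac c2a^2\ln(1/a)$. For any fixed $\eta>0$, the first bracket in Eq.~(\ref{crude}) is positive only if $\ln(1/Q_1)\ge(1-\eta)\av k/(cs)$. The second expression is at least $\epsilon a^2$ at $\ln(1/a)=(1+\eta)\av k/(cs)$. Hence $\ln R_\pm(s)\simeq-2\av k/(cs)$. In both cases $R_+=o(s)$, and Eq.~(\ref{sandwich}) gives Eqs.~(\ref{low}) and (\ref{three}).

Next we show that the two bounds coincide exactly for $2<\gamma<3$ and small $s$. Let $\nu$ be the distribution of $\mu[y\in A]$ for uniform $y$. The mean of $\pi$ is the law $\pi_\nu$ obtained by drawing $a$ from $\nu$ and then independent bits with mean $a$. The series (\ref{series}), evaluated at the nonrandom law $\pi_\nu$, equals $\B_s(\nu)$. We claim that, for $s<s_0$,
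\begin{equation}
\label{concave}
\F\le\B_s(\nu)-\epsilon\sum_{n\ge1}\frac{\Var\,Q_n}{n}\qquad\text{whenever }\F\ge\B_s(\delta_{a_*}).
\end{equation}
The proof uses only that $\pi$ has mean $\pi_\nu$ and that its distribution is invariant under permutations of the replicas.

The first bracket in Eq.~(\ref{crude}) never exceeds $[1+o(1)]\B_s(\delta_{a_*})$. It falls short of this value by a fixed factor when $Q_1\le(1-\eta)a_*$. The hypothesis in Eq.~(\ref{concave}) therefore implies $\bar a\equiv\mu[Q_1]\ge[1-o(1)]a_*$ as $s\to0$.

Apply Taylor's formula to each term of Eq.~(\ref{series}) along the segment $\pi_u=(1-u)\pi_\nu+u\pi$, $0\le u\le1$. The linear terms have mean zero. The terms $Q_n^2$ contribute exactly $-\frac12\av k\sum_n\Var\,Q_n/n$ to $\F-\B_s(\nu)$. It remains to bound the remainders of the $V_n$. We use the fact that under $\pi_u$ each bit has mean at least $(1-u)\bar a$.

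For $n=1$, Eq.~(\ref{D}) gives $D''(a)\le(1+\eta)(\gamma-2)c\,\Gamma(3-\gamma)a^{\gamma-3}+C_\eta$ on $(0,1]$, for every $\eta>0$. With Eq.~(\ref{astar}),
\begin{equation}
\label{first}
s\,\mu\!\left[(Q_1-\bar a)^2\int_0^1(1-u)\,D''\big((1-u)\bar a+uQ_1\big)\,du\right]\le\left[\frac{\gamma-2}{\gamma-1}+o(1)\right]\av k\,\Var\,Q_1 .
\end{equation}

For $n\ge2$, let $\chi$ be the difference between the laws of the first $n$ bits under $\pi$ and $\pi_\nu$. Differentiating $V_n(\pi_u)$ twice replaces the laws of two of the $k$ sequences by $\chi$. Since $\chi$ has total mass zero, there is no contribution when the other $k-2$ sequences already supply two ones for every bit. Therefore
\begin{equation}
\left|\frac{d^2V_n(\pi_u)}{du^2}\right|\le n\|\chi\|_1^2\sum_{k\ge2}P(k)k(k-1)\big[1-h_{k-2}((1-u)\bar a)\big]\le Cn\|\chi\|_1^2\,[(1-u)\bar a]^{\gamma-3}.
\end{equation}
Inclusion--exclusion gives $\|\chi\|_1\le\sum_{H\subseteq\{1,\dots,n\}}2^{|H|}\,|Q_H-\mu[Q_H]|$, so $\mu[\|\chi\|_1^2]\le9^n\sum_{j\le n}\Var\,Q_j$. Also $\bar a^{\gamma-3}\le C/s$. The remainders with $n\ge2$ thus add up to at most
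\begin{equation}
\label{rest}
C\sum_{n\ge2}9^ns^{n-1}\sum_{j\le n}\Var\,Q_j\le Cs\sum_{j\ge1}\frac{\Var\,Q_j}{j}.
\end{equation}
Since $(\gamma-2)/(\gamma-1)<1/2$ for $\gamma<3$, Eqs.~(\ref{first}) and (\ref{rest}) prove the claim (\ref{concave}).

The functional $\B_s$ is upper semicontinuous on a compact set, so it has a maximizer. Equations (\ref{interp}), (\ref{cavity}) and (\ref{concave}) now give
\begin{equation}
R_-(s)=R_+(s)=R(s)\equiv\max_\nu\B_s(\nu),\qquad 0<s<s_0 .
\end{equation}
If $\nu'$ and $\nu''$ are both maximizers, let $\pi$ equal $\pi_{\nu'}$ or $\pi_{\nu''}$ with probability $1/2$ each. Equation (\ref{concave}) then forces $\Var\,Q_n=0$ for all $n$. So $\nu'$ and $\nu''$ have the same moments and are equal.

Only the first term of Eq.~(\ref{bethe}) depends on $s$. This term and its $s$-derivative are jointly continuous in $(s,\nu)$. Uniqueness therefore implies that $\nu_s$ is continuous in $s$ and that $R'(s)=\sum_kP(k)\E_{\nu_s}[h/(1-sh)]$, which is positive because $R>0$. Substituting in Eq.~(\ref{param}) gives Eq.~(\ref{exact}). The function $b_s$ is continuous and tends to zero with $s$. It is positive by Eq.~(\ref{sandwich}), since $x_s>0$. This completes regime (i).

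For $\gamma>3$ the value of $s$ is close to $s_c>0$, and the terms with $n\ge2$ in Eq.~(\ref{series}) need a finer estimate. Let $a_j$ now denote the density of $A_j$. Suppose that each of $A_1,\dots,A_n$ contains at least two of the points $y_1,\dots,y_k$. There are three possibilities.

\noindent
(a) No point lies in two of the sets. Then $n$ disjoint sets receive at least two points each. Multinomial counts are negatively associated \cite{JP}, so the probability is at most $\prod_jh_k(a_j)$.

\noindent
(b) Exactly two points lie in the union of the sets. Then both lie in all of them, which has probability at most $\binom k2Q_n^2$.

\noindent
(c) Some point lies in two of the sets, and at least two other points lie in the union. The probability is at most $k\sum_{i<j}Q_{\{i,j\}}\min\{1,(k\sum_la_l)^2\}$.

Put $Y(a)=\sum_kP(k)\,k\min\{1,(ka)^2\}$. We sum over $k$, using Jensen's inequality in case (a) and the Cauchy--Schwarz inequality in case (c):
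\begin{equation}
\mu[V_n]\le\sum_kP(k)\,\mu[h_k(Q_1)^n]+\frac{\av k}{2s_c}\,\mu[Q_n^2]+n^4\sqrt{\mu[Q_2^2]\,\mu[Y(Q_1)^2]}\,,\qquad n\ge2 .
\end{equation}
In Eq.~(\ref{series}), $\mu[Q_n^2]$ now has the coefficient $\av k(s^n/s_c-1)/(2n)$. This is negative for all $n\ge2$ when $s$ is near $s_c<1$. The negative term with $n=2$ absorbs the sum of the square roots, at a cost $C\mu[Y(Q_1)^2]$. Using Eq.~(\ref{interp}) with $\nu=\delta_a$ for the lower bound, we find
\begin{equation}
\label{two}
\max_{a\le a_0}\,[g_s(a)-Ca^4]\le R_-(s)\le R_+(s)\le\max_{a\le a_0}\,[g_s(a)+CY(a)^2],
\end{equation}
where
\begin{align}
g_s(a)&=-\sum_kP(k)\ln[1-sh_k(a)]-\frac{\av k}2a^2=\frac{s-s_c}{2}\av{k(k-1)}a^2-T_s(a),\\
T_s(a)&=\sum_kP(k)\left\{s\binom k2a^2+\ln[1-sh_k(a)]\right\}.
\end{align}

The expression in braces is $O(\min\{(ka)^2,(ka)^3\})$. For small $ka$ it equals $2s\binom k3a^3+O(k^4a^4)$, and at fixed $u=ka$ we have $h_k(a)\to1-(1+u)e^{-u}$. As $a\to0$ and $s\to s_c$, dominated convergence gives $T_s(a)\simeq\Lambda a^\beta$ for $\gamma\ne4$. The integrand in Eq.~(\ref{Lambda}) is positive, since by concavity the logarithm is at least $s_c[\ln(1+u)-u]$. For $\gamma=4$ the range $k<1/a$ gives $T_s(a)\simeq\frac13c\,s_ca^3\ln(1/a)$.

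Both error terms in Eq.~(\ref{two}) are $o(T_s)$. Indeed, $Y(a)$ is of order $a^{\gamma-2}$, $a^2\ln(1/a)$ and $a^2$ for $\gamma<4$, $\gamma=4$ and $\gamma>4$, respectively. Since $a_0$ is arbitrarily small, maximizing gives, as $s$ decreases to $s_c$,
\begin{equation}
R_\pm(s)\simeq\frac{\beta-2}2\Lambda a^\beta,\qquad\text{where}\quad(s-s_c)\av{k(k-1)}=\beta\Lambda a^{\beta-2}.
\end{equation}
For $\gamma=4$ this holds with $\Lambda=\frac13c\,s_c\ln(1/a)\simeq\frac19c\,s_c\ln(1/R_\pm)$. In all cases $\sqrt{R_+}=o(s-s_c)$, so Eq.~(\ref{sandwich}) gives Eq.~(\ref{high}). This completes regime (iii).

We can now measure degree-based attacks against the optimum. Let nodes of degree $k$ survive independently with probability $\rho(k)$, and put $x=\av{\rho(k)}$. The giant cluster is absent exactly when $\av{k(k-1)\rho(k)}\le\av k$ \cite{Gallos,Janson}. The knowledge used is the mutual information between the degree of a node and its fate. This is at least $x$ times the relative entropy of the survivors' degree distribution $P\rho/x$ with respect to $P$. The Gibbs variational inequality then gives, for every $\lambda>0$,
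\begin{equation}
\label{degree}
b\ge x\,\av{1-e^{-\lambda k(k-1)}}-\lambda\av k .
\end{equation}

For $2<\gamma<3$, put $\lambda=a^2/2$. This is the maximization that led to Eq.~(\ref{astar}), with $\Gamma(3-\gamma)$ replaced by $2^{(1-\gamma)/2}\Gamma(\frac{3-\gamma}2)$. So $x$ is asymptotically at most the optimum (\ref{low}) times
\begin{equation}
2^{(\gamma-1)/2}\,\Gamma(3-\gamma)/\Gamma\big(\tfrac{3-\gamma}2\big)=\E|\xi|^{3-\gamma}<1,
\end{equation}
where $\xi$ is a standard Gaussian variable. For $\gamma>4$, choose $3/2<t<\min\{2,(\gamma-1)/2\}$ and use $1-e^{-z}\ge z-z^t$ in Eq.~(\ref{degree}). This gives $x-s_c=O(b^{1-1/t})=o(b^{1/3})$. In both ranges, no choice of $\rho(k)$ is optimal for small $b$.

The attack of Ref.~\cite{Gallos} has $\rho(k)=e^{-qk^\alpha}$ with $q>0$. For $2<\gamma<3$ it only reaches $x=O(b)$. To see this, suppose that $b/x\to0$ along a sequence of successful attacks. Then $\rho(k)/x\to1$ for each $k$ in the support of $P$, and the threshold condition forces $x\to0$. Comparing $\rho(k)$ and $\rho(2k)$ at a fixed large $k$ gives $\alpha\to0^+$ and $q\alpha\to0$. But $\rho(k)\ge e^{-2q}$ for $k\le2^{1/\alpha}$. Hence $\av{k(k-1)\rho(k)}\ge\epsilon\,2^{(3-\gamma)/\alpha}e^{-2q}\to\infty$, a contradiction.

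For $\gamma>3$, take $b\to0$ with $x\ge s_c$. The same comparison gives $x\to s_c$, $\alpha\to0$ and $q\to-\ln s_c$. Since $|\rho(k)-\rho(1)|\le|\alpha|\ln k$, the threshold condition gives $x-s_c=O(|\alpha|)$, while Pinsker's inequality gives $b\ge\epsilon\alpha^2$. The gain is thus $O(b^{1/2})$, which is of smaller order than the optimum (\ref{high}).

In summary, we have found the optimal threshold for attacks with little knowledge, with exact exponents and amplitudes for every $\gamma>2$. For example, for $P(k)\propto k^{-5/2}$ with $k\ge1$, the best attack fragments the network while sparing a fraction $1-p_c\approx1.95\,b^{1/4}$ of the nodes at small $b$. Independent degree-based rules reach at most about $82\%$ of this fraction, and the $k^\alpha$ attack spares only $O(b)$. The same formulas give the largest fraction of a population that can be left unvaccinated, with no extensive cluster of susceptible contacts, when information on the contacts is limited. The exact curve (\ref{exact}) is proved for $2<\gamma<3$ and $b<b_0$, and we have not estimated $b_0$. Its continuation to full knowledge, the computational cost of the optimal attack, and the distances within the trees that it leaves remain open.

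\end{document}
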